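\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\newcommand{\GD}{\operatorname{gdist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Tilings by few equilateral triangles]{Tilings of triangles of prime size by few equilateral triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(p)$ be the least cardinality of a non-trivial tiling of an equilateral triangle of prime size $p$ by equilateral triangles of integer sizes, no six of which meet in a point. We show that there is a constant $\gamma$ such that $t(p)\le(\gamma+o(1))\log p$ for all primes and $t(p)=(\gamma+o(1))\log p$ for almost all primes. We also prove $\gamma<3.49$. The previous upper bound was about $7.21$, and the Padovan spiral suggests the value $3.556\ldots$ This disproves a conjecture of Szabados on the distance between the addition table modulo $p$ and the nearest other Latin square.
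\end{abstract}

\maketitle

\section{Overview}

\subsection{Motivation}

In this paper a \emph{tiling} of a polygon is a dissection into finitely many equilateral triangles, the \emph{tiles}. The \emph{size} of an equilateral triangle is its side length. We call a tiling \emph{cross-free} if no point is a vertex of six tiles. For a prime $p$, let $t(p)$ be the least cardinality of a cross-free tiling of the triangle of size $p$ by at least two tiles of integer sizes. This is the triangular relative of Conway's problem on Mrs.\ Perkins's quilt \cite{conway,trustrum}.

The natural candidates for optimal tilings come from the Padovan spiral, in which one repeatedly attaches a tile to the longest side of a convex pentagon. Richter \cite{richter} used these pentagons to solve Tuza's problem on the largest number of different sizes in a tiling. They also give tilings by $n$ integer tiles of triangles whose size is of order $\varrho^n$, where $\varrho=1.3247\ldots$ is the real root of $x^3=x+1$. The enumeration of Dr\'apal and H\"am\"al\"ainen \cite{dh} shows nearly the same growth for the extremal tilings with $n\le20$.

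Much of the interest in $t(p)$ comes from Latin squares. Let $\GD(n)$ be the least positive number of cells of the addition table of $\Z_n$ that must be changed to obtain another Latin square. Dr\'apal \cite{drapal} observed that
\begin{equation}\label{eq:gd}
\GD(p)\le t(p).
\end{equation}
Indeed, use affine coordinates in which the tiled triangle has the sides $x=0$, $y=0$ and $x+y=p$. Writing $c$ into the cell $(a,b)$ for each tile with sides $x=a$, $y=b$, $x+y=c$, all modulo $p$, gives a new Latin square if the tiling is cross-free (see \cite[Section 2]{dh}).

Dr\'apal and Kepka \cite{dk} proved $\GD(p)\ge\mathrm{e}\log p$, where $\log$ is the natural logarithm. Szabados \cite{szabados} proved $t(p)\le5\log_2p\approx7.21\log p$. Guided by the spiral and by the numerical data, he conjectured that
\begin{equation}\label{eq:conj}
\lim_{p\to\infty}\frac{\GD(p)}{\log p}=\frac1{\log\varrho}=3.556\ldots
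\end{equation}

Tilings correspond to plane Eulerian digraphs \cite{tutte}, and the numbers of spanning trees of such digraphs can grow faster than $\varrho^n$; see \cite{gw,mccourt} for the study of this growth. That does not decide \eqref{eq:conj}, because a large determinant need not have a large prime factor, let alone a prescribed one. The main point of this paper is a way of reaching every prescribed prime with no asymptotic loss.

\subsection{Main results and open problems}

Put $\gamma=\limsup_{p\to\infty}t(p)/\log p$. Our first result says that the worst case is the typical one.

\begin{theorem}\label{thm:limit}
For every $\eta>0$ there is $\delta>0$ such that, for all large $X$, at most $X^{1-\delta}$ primes $p\le X$ satisfy $t(p)\le(\gamma-\eta)\log p$. In particular, $t(p)/\log p$ tends to $\gamma$ along a set of primes of relative density one.
\end{theorem}

\begin{theorem}\label{thm:value}
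$\gamma<3.49$.
\end{theorem}

If $p$ divides $n$, then the table of $\Z_n$ contains that of $\Z_p$, so $\GD(n)\le\GD(p)$. Hence \eqref{eq:gd} gives the following.

\begin{corollary}
$\GD(n)\le3.49\log n$ for all sufficiently large $n$. In particular, \eqref{eq:conj} is false, and every large prime violates the predicted rate by a fixed factor.
\end{corollary}

We do not determine $\gamma$; the bounds are $\mathrm{e}\le\gamma<3.49$. It also remains open whether $t(p)/\log p$ converges along all primes, and whether $\GD(p)$ is governed by the same constant.

Both theorems rest on Proposition~\ref{prop:main}. It turns any sufficiently diverse finite family of economical tilings into a number system in which every prime can be written at the same cost. For Theorem~\ref{thm:limit} the family comes from the exceptional primes themselves. For Theorem~\ref{thm:value} it combines random spiral pentagons, which supply the diversity, with a piece of the directed triangular lattice, which supplies the growth.

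\section{Proof of Theorem~\ref{thm:limit}}

\subsection{A frame}

We use affine coordinates in which the sides of all tiles lie on lines $x=\mathrm{const}$, $y=\mathrm{const}$ and $x+y=\mathrm{const}$. Lengths, angles and congruence refer to the equilateral picture. \emph{Rectangles} and \emph{squares} are axis-parallel ones, and a square consists of two tiles. All sizes are rational.

If two cross-free tilings are glued along a common side, and in one of them this is a side of a single tile, then the result is cross-free. We use this without further mention. In particular, the \emph{Euclidean tiling} of a rectangle, obtained by repeatedly cutting off a square, is cross-free.

For $s,e>0$ let $R(s,e)=[0,s+e]\times[0,s]$. We call $e$ its \emph{offset} and $z=s/e$ its \emph{shape}. A tiling of $R(s,e)$ is \emph{good} if it is cross-free and the top side ends, at its right end, with a side of a tile of size greater than $e/2$.

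A \emph{block} is a convex polygon $P$ with a cross-free tiling. Let $U,V,E$ be the lengths of the ranges of $x$, $y$, $x+y$ on $P$, and let $U_0\ge0$ be the length of its bottom side. Then $U_0\le U$ and $U_0\le E\le U+V$. Put
\[
q=2(U+V+E),\qquad b=U+V+E-U_0 .
\]

The next lemma varies the halving constructions of \cite{trustrum,kenyon,szabados}. What matters is that an arbitrary block can be inserted, and that it changes the offset.

\begin{lemma}\label{lem:frame}
Let $P$ be a block and $e=U+V+E$. A good tiling of $R(s,e)$, the block $P$ and six further tiles form a good tiling of $R(2s+b,E)$. The six sizes are integers if all other sizes are.
\end{lemma}

\begin{proof}
Put $s'=2s+b$, $x_1=s+e$, $x_2=x_1-U$, $y_1=s$ and $y_2=s+V$. After a translation,
\[
P=\{x_2\le x\le x_1,\ y_1\le y\le y_2,\ s'\le x+y\le s'+E\}.
\]
The rest of $R(s',E)$ splits into the six pieces given by
\begin{gather*}
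\{y\le y_1,\ x\le x_1\},\quad\{x\ge x_1,\ x+y\le s'+E\},\quad\{x+y\ge s'+E,\ y\le y_2\},\\
\{y\ge y_2,\ x\ge x_2\},\quad\{x\le x_2,\ x+y\ge s'\},\quad\{x+y\le s',\ y\ge y_1\},
\end{gather*}
see Figure~\ref{fig:frame}. The first is $R(s,e)$, the fourth is a square of size $s+U+E-U_0>E/2$, and the others are tiles.

Orient the boundary of $P$ counterclockwise. Each side of $P$ lies in a side of a single tile outside $P$ that extends beyond its initial point. For the bottom side this holds because $U_0\le e/2$ and the tiling of $R(s,e)$ is good. So no six tiles meet on the boundary of $P$. All other interfaces lie in sides of new tiles.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.3]
\fill[black!20] (8,3)--(9,3)--(9,4)--(8,5)--(7,5)--(7,4)--cycle;
\draw (0,0) rectangle (13,11) (0,3)--(9,3) (9,0)--(9,4) (13,0)--(8,5)
 (13,5)--(7,5) (7,11)--(7,4) (0,11)--(8,3) (7,11)--(13,5);
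\node at (4.5,1.5) {$R(s,e)$};
\node at (8,4) {\small $P$};
\end{tikzpicture}
\end{center}
\caption{The frame of Lemma~\ref{lem:frame}}
\label{fig:frame}
\end{figure}

After scaling, a block can be applied to any rectangle with a good tiling. We call this a \emph{step}. It maps the inner shape $z$ to the outer shape $(qz+b)/E$. If the outer offset is $e'$, then the block is scaled by $e'/E$ and the inner offset is $e'q/(2E)$.

A \emph{chain} is a sequence of steps, and its \emph{cost} is the number of tiles it adds. Since $q\ge4E$ and $0\le b\le q/2$, every chain acts by
\begin{equation}\label{eq:chain}
z\mapsto\sigma z+\beta\quad\text{with }\sigma\ge4,\quad 0\le\beta\le\sigma .
\end{equation}
We call $\sigma$ its \emph{slope}. Two kinds of steps will be used repeatedly.
\begin{itemize}
\item $\mathsf D(\rho)$: the block is a $U\times V$ rectangle with $V/(U+V)=\rho$. The map is $z\mapsto4z+1+\rho$.
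\item $\mathsf S(E,\ell)$: the block is $\{0\le x\le\ell,\ 0\le x+y\le E\}$, which is congruent to an $E\times\ell$ rectangle. Here $q=4(E+\ell)$, and the map is $z\mapsto(E+\ell)(4z+2)/E$.
\end{itemize}

\subsection{Tilings of logarithmic cardinality}

We need cross-free versions of Kenyon's logarithmic bound \cite{kenyon}. The use of Hall's theorem in (b) is his idea.

\begin{lemma}\label{lem:log}
\renewcommand{\labelenumi}{\bf (\alph{enumi})}
\begin{enumerate}
\item There is an absolute integer $C_1$ with the following property. If $a,n$ are positive integers and $z=a/n\ge(2n)^{C_1}$, then $R(a,n)$ has a good tiling by at most $C_1\log z$ tiles, whose sizes lie in $2^{-j}\Z$ for some $j\le C_1\log z$.
\item A rectangle whose side ratio is a rational number in $[\frac72,\frac92]$ with denominator $n$ has a cross-free tiling by $O(\log2n)$ tiles. Thus, if $\rho\in I=[\frac2{11},\frac29]$ has denominator $n$, then $\mathsf D(\rho)$ can be realized at cost $O(\log n)$.
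\end{enumerate}
\end{lemma}

\begin{proof}
(a) First let $z\in2^{-i}\Z$ and $z\ge120\cdot50^i$, where $i\ge0$. The step $\mathsf S(32,49)$ followed by $\mathsf D(\rho)$, both with Euclidean blocks, maps $z^*$ to $\frac{81}2z^*+\frac{85}4+\rho$. We can choose $\rho\in\frac1{128}\Z\cap(0,1)$ so that the preimage $z^*$ of $z$ is dyadic. Then $z^*\in2^{1-\max(i,7)}\Z$ and $z/50\le z^*\le z/40$.

Repeat this as long as the shape is at least $120$. We end with a shape in $2^{-6}\Z\cap[2,120)$, and take the Euclidean tiling with its largest square on the right. So $R(z,1)$ has a good tiling by $O(\log z)$ tiles with sizes in $2^{-O(\log z)}\Z$. In particular, $\mathsf S(n,n+1)$ can be realized at cost $O(\log2n)$, with sizes in $2^{-O(\log2n)}\Z$.

Now let $z=a/n$, and let $j$ be minimal with $4^j\ge2n+1$. The step $\mathsf S(n,n+1)$ followed by $j$ steps $\mathsf D(\rho)$ with $\rho\in\{\frac18,\frac28,\frac38,\frac48\}$ maps $z^*$ to
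\[
4^j(2n+1)(4z^*+2)/n+(c_0+c)/8 .
\]
Here $c_0$ is a fixed integer and $c\in\{0,\ldots,4^j-1\}$ is at our disposal. Choose $c$ so that $2n+1$ divides $8a-n(c_0+c)$. Then the preimage $z^*$ of $z$ lies in $2^{-2j-5}\Z$. If $C_1$ is large, then $z^*\ge120\cdot50^{2j+5}$, and the first part applies. For the outer offset $n$, the block of $\mathsf S(n,n+1)$ is scaled by $2^j$ and the inner offset is an integer. This gives the claim on the sizes.

(b) Let $x$ be the ratio. By Hall's theorem \cite{hall}, every number in $[\frac12,\frac32]$ is a sum of two infinite continued fractions $[0;a_1,a_2,\ldots]$ with all $a_i\le4$. Apply this to $x-3$, and take convergents $x_1,x_2$ of the two summands with denominators in $[Q,5Q]$, where $Q=(100n)^{C_1}$.

The remainder $\delta=x-3-x_1-x_2$ satisfies $|\delta|\le2Q^{-2}$. Its denominator is at most $25nQ^2$, so its numerator has absolute value at most $50n$. If $\delta\ne0$, part (a) tiles the rectangle of ratio $1+\delta$ by $O(\log2n)$ tiles. The Euclidean tilings for $x_1$ and $x_2$ also have $O(\log2n)$ tiles. Place rectangles of ratios $x_1,1,x_2,1,1+\delta$ side by side.
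\end{proof}

\subsection{Admissible numbers}

Call $\gamma'>0$ \emph{admissible} if, for every $\eps>0$, there are arbitrarily large $H$ and non-empty finite families $\F$ of blocks with integers $q,b,E$, $q$ even, such that:
\begin{itemize}
\item[(A1)] each block has $H\le E\le H^{1+\eps}$, $q\le8E$ and $\gcd(q,E)=1$;
\item[(A2)] each block has at most $(\gamma'+\eps)\log H$ tiles;
\item[(A3)] for all integers $d\ge1$ and $r$, at most $H^\eps|\F|/d$ blocks satisfy $d\mid E$ and $b\equiv rq\pmod d$.
\end{itemize}

\begin{proposition}\label{prop:main}
If $\gamma'$ is admissible, then $\gamma\le\gamma'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Recall that $\gamma$ is finite. Suppose that the claim fails for some $\eta\in(0,\gamma)$. Then, for every small $\delta$, there are arbitrarily large $X$ such that at least $H=X^{1-2\delta}$ primes $p\in[H,X]$ satisfy $t(p)\le(\gamma-\eta)\log p$.

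Take an optimal tiling for each of them. Remove a corner tile, of size $a$ say, and attach a tile to a leg of the remaining trapezoid. This gives a block for $\mathsf S(p,p-a)$ with $t(p)$ tiles, $E=p$ and $q=4(2p-a)$. The numbers $E$ are distinct primes, so (A1)--(A3) hold with $\gamma'=\gamma-\eta$ and $\eps=O(\delta)$. This contradicts Proposition~\ref{prop:main}.
\end{proof}

\subsection{A number system}

We now prove Proposition~\ref{prop:main}. A rational number is \emph{$M$-integral} if its denominator is coprime to $M$; such numbers have residues modulo the powers of $M$. We need the following form of Weyl's inequality \cite[Proposition 4.3]{gt}, in which $\|\cdot\|$ is the distance to $\Z$.
\begin{itemize}
\item[(W)] For all $n$ and $\theta>0$ there is $W$ such that, whenever
\[
\Big|\sum_{y=1}^Y\exp\Big(2\pi\mathrm{i}\sum_{i=1}^n\alpha_iy^i\Big)\Big|\ge\theta Y,
\]
some integer $1\le r\le W$ satisfies $\|r\alpha_i\|\le WY^{-i}$ for all $i$.
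\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We choose, in this order, a small $\eps$, a large $H$ with a family $\F$, a large integer $\nu$, and a large prime $p$. Implied constants depend only on $\gamma'$, unless indicated otherwise.

\emph{Step 1: Separating primes. } Colour the odd primes red or blue at random. Keep the blocks for which all odd prime factors of $q$ are red and all prime factors of $E$ are blue. Since $qE$ has $o(\log H)$ distinct prime factors, some colouring keeps at least $H^{-\eps}|\F|$ blocks. So we may assume that every $q$ is coprime to every $E$, and that (A3) holds with $2\eps$ in place of $\eps$.

\emph{Step 2: Many chains with the same slope. } Let $C=\lceil1/\eps\rceil$, and fix a prime $m_0\in[30H^{1+\eps},60H^{1+\eps}]$. A \emph{core} is a chain of $\nu$ rounds. Read from the outside, each round consists of one step $\mathsf D(c/m_0)$ with $c/m_0\in I$ and of $C$ steps with blocks from $\F$.

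Choose all integers $c$ and all blocks independently and uniformly. Let $\zeta_0=0$, and let $\zeta_i$ be the preimage of $\zeta_{i-1}$ under the map of the $i$-th step. The denominators of the $\zeta_i$ are coprime to all $E$. We bound their Shannon entropy $\mathbf H$ from below. It does not decrease in the steps $\mathsf D(c/m_0)$. If step $i$ uses the random block $P$, then
\[
\mathbf H(\zeta_i)=\mathbf H(\zeta_{i-1})+\log|\F|-\mathbf H(P\mid\zeta_i).
\]
Call a block with data $q',b',E'$ a \emph{candidate} if $q'\zeta_i+b'\equiv0\pmod{E'}$. Since $P$ is a candidate, $\mathbf H(P\mid\zeta_i)$ is at most the logarithm of the expected number of candidates.

Fix all choices except the number $c$ of the current round. Then $\zeta_i=u\Pi c+\zeta^*$. Here $\Pi$ is the product of the numbers $E$ used so far in this round, $u$ is a unit modulo every $E'$, and $\zeta^*$ is fixed. Let $d=\gcd(E',\Pi)$. A candidate must satisfy $b'\equiv-\zeta^*q'\pmod d$, and then $c$ must lie in one class modulo $E'/d$. As $c$ ranges over at least $H^{1+\eps}$ consecutive integers, this has probability at most $2d/H$. By (A3) and the divisor bound, the expected number of candidates is at most
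\[
\sum_{d\mid\Pi}\frac{2d}H\cdot\frac{H^{2\eps}|\F|}d\le H^{3\eps-1}|\F|.
\]
So each block adds at least $(1-3\eps)\log H$ to the entropy. Hence the cores realize at least $H^{(1-3\eps)C\nu}$ different maps.

There are at most $(C\nu+1)^{|\F|}\le H^{\eps C\nu}$ slopes. From now on we only use cores with the slope $T/D$ that is shared by the most maps. Here $T=4^\nu\prod q$ and $D=\prod E$ are coprime, and
\[
H^{C\nu}\le T\le H^{(1+2\eps)C\nu},\qquad T/D\le T^\eps,\qquad m_0\le T^\eps .
\]
These cores cost at most $(\gamma'+O(\eps))\log T$, by (A2) and Lemma~\ref{lem:log}(b). They realize at least $T^{1-6\eps}$ maps
\[
z\mapsto(Tz+B/m_0)/D,\qquad B\in\Z,\quad0\le B\le m_0T .
\]
Put $M=4T$, and let $\mathcal A\subseteq\Z_M$ be the set of the residues of the numbers $4B/D$. Its density $\delta$ is at least $T^{-7\eps}/8$.

\emph{Step 3: An almost complete set of digits. } We average over dilations, as in Kaufman's proof of the projection theorem \cite{kaufman}. Let $A=T^{10\eps}$. For a prime $m\in[A,2A]$ not dividing $M$, put $G=mm_0$ and $L=\lfloor G/100\rfloor\ge A$.

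Let $\hat f$ be the normalized Fourier transform of the indicator of $\mathcal A$, and let $\langle\xi\rangle$ be the least absolute value of a representative of $\xi\in\Z_M$. By Parseval's identity, the density of $m\mathcal A$ in a random interval of $L$ residues has variance at most
\[
\sum_{\xi\ne0}|\hat f(\xi)|^2\min\Big(1,\frac M{A\langle\xi/m\rangle}\Big)^2 .
\]
Fix $\xi\ne0$ and $X\ge M/A$. If $\langle\xi/m\rangle\le X$, then $m$ divides an integer of absolute value at most $2AX$ in the class of $\xi$. There are $O(AX/M)$ such integers. For $X\le M$, each has $O_\eps(1)$ prime factors that are at least $A$. Summing over dyadic ranges of $X$, we see that the squared minima have sum $O_\eps(1)$ over all $m$.

Hence we can fix $m$ so that the variance is $O_\eps(\delta\log A/A)$. By Chebyshev's inequality, the proportion of intervals of length $L$ that miss $m\mathcal A$ is at most $T^{-2\eps}$. Call $w\in\Z_M$ \emph{favourable} if each of the intervals $w-iL+\{1,\ldots,L\}$, $1\le i\le500$, meets $m\mathcal A$. All but $\eps M$ residues are favourable.

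A \emph{period} is a core with one further step $\mathsf D(\rho)$ outside it, where $\rho\in I\cap\frac1{GD}\Z$. In the variable $Z=Gz$ it acts by
\begin{equation}\label{eq:period}
Z'=\frac{MZ+4mB}D+G+G\rho=\frac{MZ+B^*}D,\qquad B^*\in\Z,\quad0\le B^*\le GM .
\end{equation}
Let $Z'$ be $M$-integral. We look for a period such that $Z$ is $M$-integral.
\begin{itemize}
\item[(i)] There is always one of cost $O(\log T)$. Indeed, $GD\rho$ ranges over more than $M$ consecutive integers, because $G\ge T^{10\eps}$ and $M/D\le4T^\eps$.
\item[(ii)] Suppose that $Z'\equiv w+j\pmod M$ with $w$ favourable and $-2G\le j\le0$. Then there is one of cost at most $(\gamma'+O(\eps))\log T$. Indeed, for $\rho=c/G$ we need $Z'-G-c\in m\mathcal A$. The left-hand side runs through at least $2L$ consecutive residues in $w+[-4G,0]$, so it runs through one of the $500$ intervals.
\end{itemize}
We fix finitely many periods that suffice for (i) and (ii). They all have the same number $J$ of steps. The inner offset of a period is $M'/D$ times its outer offset, where $M'=M/2^J$ is an even integer. Fix an integer $g\ge2$ such that all tiles in the blocks of a period have integer sizes whenever the outer offset is a multiple of $g$.

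\emph{Step 4: Expanding a prime. } Fix a prime $m_1>16g$ not dividing $M$. Put
\[
h=\Big\lceil\frac{\log p}M\Big\rceil,\qquad K=\Big\lfloor\frac{\log p}{\log M}\Big\rfloor-4(C_1+1)h .
\]
Since $M$ is large, $h\log M\le\eps^2K$. For an integer $1\le y\le Y=M^{2h}$, to be chosen in Step 5, put
\[
Q=1+M^hy,\qquad e=m_1GD^KQ .
\]
The number $e$ is coprime to $M$, and in particular odd. The triangle of size $p$ is the union of $R(\frac{p-e}2,e)$ and two tiles. We tile this rectangle from the outside.

We begin with $\mathsf D(c/m_1)$ and, inside it, $\mathsf S(1,g-1)$, both with Euclidean blocks. This has bounded cost as $p\to\infty$, and the blocks have integer tiles. The inner offset is $4ge$, and the inner shape is
\begin{equation}\label{eq:z0}
z_0=\frac1{32g}\Big(\frac pe-16g-3-\frac{2c}{m_1}\Big).
\end{equation}
Choose $c\in\{1,\ldots,16g\}$ so that $z_0$ is $M$-integral. As $Q\equiv1\pmod{M^h}$ and $h$ is large, the same $c$ serves for all $y$.

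Next we use $K$ periods, chosen by (ii) where it applies and by (i) otherwise. This gives $M$-integral numbers $Z_k=Gz_k$ with
\[
Z_{k+1}=(DZ_k-B_k^*)/M\qquad(0\le k<K).
\]
The offsets $4ge(M'/D)^k$ are multiples of $g$.

Let $n=32gm_1GQ$. By induction, $nD^{K-k}z_k$ is an integer, so $z_K=a/n$ with $a\in\Z$. By \eqref{eq:chain} and \eqref{eq:z0},
\[
|z_K-p/(nM^K)|\le2 .
\]
Since $2n\le M^{7h/2}$, we get $z_K\ge(2n)^{C_1}$ and $\log z_K=O(h\log M)$. In particular, all shapes along the way are positive.

The innermost rectangle is $R(a,n)$ scaled by $(M')^K/8$, which is a multiple of $2^{K-3}$. So Lemma~\ref{lem:log}(a) gives it a good tiling by at most $\eps\log p$ tiles of integer sizes. By Lemma~\ref{lem:frame} we obtain a cross-free tiling of the triangle of size $p$ with integer sizes.

\emph{Step 5: Most periods are cheap. } Write $D^kZ_0=u_k+M^kw_k$, where $u_k\in\{0,\ldots,M^k-1\}$ and $w_k$ is $M$-integral. Then
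\[
Z_k-w_k=M^{-k}\Big(u_k-\sum_{i<k}B_i^*M^iD^{k-1-i}\Big).
\]
This number is $M$-integral, hence an integer. By \eqref{eq:period} it lies in $[-2G,0]$. So (ii) applies at stage $k$ whenever $w_k$ is favourable, whatever the earlier choices were.

Let $2h\le k<K$. Let $\vartheta_k(y)\in[0,1)$ be the least non-negative residue of $D^kZ_0$ modulo $M^{k+1}$, divided by $M^{k+1}$. Then $w_k\equiv\lfloor M\vartheta_k(y)\rfloor\pmod M$. Insert the $M$-adic expansion $1/Q=\sum_i(-M^hy)^i$ into \eqref{eq:z0}. It shows that
\[
\vartheta_k(y)\equiv\sum_{i=0}^{M+2}\alpha_iy^i\pmod1,\qquad\alpha_{i+1}\equiv-M^h\alpha_i\pmod1\quad(i\ge1),
\]
where the $\alpha_i$ are rational and vanish modulo $1$ for $i>M+2$. As $p$ is odd, the denominator of $\alpha_1$ is divisible by $2^h$.

Let $r\ne0$ be a bounded integer. Then $r\alpha_1\notin\Z$. Take the largest $i$ with $r\alpha_i\notin\Z$. Since $M^hr\alpha_i\in\Z$, we have $\|r\alpha_i\|\ge M^{-h}=Y^{-1/2}$. By (W), the Weyl sums of every fixed non-zero multiple of $\vartheta_k$ are therefore $o(Y)$ as $p\to\infty$, uniformly in $k$. So $\vartheta_k(y)$ becomes equidistributed, and $w_k$ is unfavourable for at most $2\eps Y$ values of $y$.

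Hence, for some $y$, at most $2h+2\eps K\le3\eps K$ periods are chosen by (i). Since $K\log T\le\log p$, we obtain $t(p)\le(\gamma'+O(\eps))\log p$ for all large $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:value}}

\subsection{An economical rectangle}

Let $\mu$ be the mean of $\log|1+x+y|$ over $|x|=|y|=1$. Smyth \cite{smyth} evaluated it; its value is $\mu=0.3230659\ldots$

\begin{lemma}\label{lem:rigid}
For every $\eps>0$ there are rectangles with coprime integer sides, the longer side $r$ being arbitrarily large, that have cross-free tilings by at most $(1/\mu+\eps)\log r$ tiles.
\end{lemma}

\begin{proof}
Fix a large even $k$, put $N=\binom{2k}k$, and let $\ell\to\infty$. Implied constants may depend on $k$.

Join every point of $\Z^2$ by arcs to its translates by $(1,0)$, $(0,1)$ and $(-1,-1)$. Contract everything outside $\{1,\ldots,\ell\}\times\{1,\ldots,k\}$ to one vertex, the \emph{root}, and delete loops. We obtain a plane digraph with fewer than $3k\ell+2(k+\ell)$ arcs. Its faces are directed cycles of length two or three.

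For functions $f$ vanishing at the root, and $v$ not the root, let $(Lf)(v)=\sum_{v\to u}(f(v)-f(u))$. Put $\tau_\ell=\det L$.

\emph{Step 1: The determinant. } Write $L=3\,\mathrm{Id}-B$. Then
\[
\log\tau_\ell=k\ell\log3-\sum_{j\ge1}\frac{\operatorname{tr}B^j}{j3^j}.
\]
Bounding the numbers of closed walks by those in $\Z^2$, we see that $\log\tau_\ell$ is at least $k\ell$ times the mean of $\log|3-x-y-1/(xy)|$ over $|x|=|y|=1$. This mean is $3\mu$, because $X^3+Y^3+Z^3-3XYZ$ is a product of three linear forms with coefficients of modulus one. So
\begin{equation}\label{eq:tau}
\log\tau_\ell\ge3\mu k\ell .
\end{equation}

On the columns of the strip, the equation $Lf=0$ reads
\begin{equation}\label{eq:rec}
f_{j+1}=(3\,\mathrm{Id}-S)f_j-S^\top f_{j-1},
\end{equation}
where $S$ is the nilpotent $k\times k$ shift matrix. If $\Theta$ is the $2k\times2k$ transfer matrix of this recursion, then $\tau_\ell$ is the determinant of the upper left $k\times k$ block of $\Theta^\ell$. So it is a fixed entry of $(\bigwedge^k\Theta)^\ell$.

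The characteristic polynomial of $\Theta$ is the tridiagonal determinant $\chi_k$, where $\chi_0=1$, $\chi_1=x^2-3x$ and $\chi_j=(x^2-3x)\chi_{j-1}-x\chi_{j-2}$. For even $k$ its lowest term is $(-x)^{k/2}$. Thus all non-zero eigenvalues of $\Theta$ and of $\bigwedge^k\Theta$ are algebraic units. Therefore $(\tau_\ell)_{\ell\ge N}$ satisfies a linear recurrence of order at most $N$ that can be run backwards over $\Z$. Consequently,
\begin{equation}\label{eq:gcd}
\gcd(\tau_\ell,\ldots,\tau_{\ell-N})\ \text{ divides }\ \tau_N>0\qquad(\ell\ge2N).
\end{equation}

\emph{Step 2: A tiled trapezoid. } This is Tutte's construction \cite{tutte}, with weights. Take a path, ignoring directions, that starts with the arc from $(\ell,1)$ in direction $(1,0)$ to the root, traversed from the root, and then snakes through the last $N$ columns one after the other. It ends at a vertex $o$ in the top or bottom row. Let $\alpha_0$ be an arc from $o$ to the root.

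Give each arc $\alpha$ of the path a weight $y_\alpha>0$. Let $L(y)$ be $L$ plus the Laplacian of the undirected path with these conductances. Let $f$ solve $L(y)f=\delta_o$. By the maximum principle, $0<f(o)\le1$.

For an arc $\alpha=(u\to v)$ put $\Delta_\alpha=f(v)-f(u)$. Put $w_\alpha=y_\alpha\Delta_\alpha$ on the path, $w_{\alpha_0}=1$, and $w_\alpha=0$ otherwise. The equation for $f$ says that
\begin{equation}\label{eq:balance}
\sum_{\alpha\text{ leaves }v}(\Delta_\alpha+w_\alpha)-\sum_{\alpha\text{ enters }v}w_\alpha=0
\end{equation}
at every vertex $v$ other than the root. It then holds at the root as well.

Hence we can assign numbers $X$ to the clockwise faces and $Z$ to the counterclockwise faces so that $Z-X=f(v)+w_\alpha$ for the two faces at each arc $\alpha=(u\to v)$. Let $Q_\alpha$ be the quadrilateral with the successive vertices
\[
(X,f(u)),\quad(Z-f(u),f(u)),\quad(Z-f(v),f(v)),\quad(X,f(v)).
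\]
Its horizontal sides have signed lengths $\Delta_\alpha+w_\alpha$ and $w_\alpha$. Thus $Q_\alpha$ is a positively oriented trapezoid for $\alpha$ on the path, and $Q_{\alpha_0}$ is negatively oriented. All other $Q_\alpha$ are positively oriented tiles. (We exclude degenerate cases below.)

The sides belonging to any one face, or to any one vertex, form a closed walk on a line. So the oriented boundaries of all $Q_\alpha$ add up to zero. Comparing winding numbers shows that the pieces $Q_\alpha$, $\alpha\ne\alpha_0$, dissect $Q_{\alpha_0}$. The latter is a trapezoid with base $1$ and legs $f(o)$.

Now take a prime $p\in[\ell^2,2\ell^2]$. Choose $y_\alpha=i_\alpha/p\in[\frac{11}{24},\frac{13}{28}]$ with independent, uniformly distributed integers $i_\alpha$.

For $\alpha$ on the path, $Q_\alpha$ is the union of a tile and a parallelogram, which is congruent to a $|w_\alpha|\times|\Delta_\alpha|$ rectangle. Cut off a square at its top and at its bottom. Then cut off a square at both ends of the middle part. The rest has ratio $y_\alpha/(1-2y_\alpha)-2\in[\frac72,\frac92]$, and we tile it by Lemma~\ref{lem:log}(b).

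This gives a cross-free tiling of $Q_\alpha$ by $O(\log\ell)$ tiles. Apart from the corners, it has only three boundary vertices. One lies on the longer horizontal side. Two lie on one leg, at the heights $f(u)+w_\alpha$ and $f(v)-w_\alpha$. We put these two on the vertical leg if $\alpha$ has direction $(1,0)$, and on the other leg otherwise. Then each face receives such vertices from at most one arc.

\emph{Step 3: Avoiding crosses. } Consider the following conditions.
\begin{itemize}
\item[(N1)] $\Delta_\alpha\ne0$ for every arc.
\item[(N2)] If $\alpha=(u\to v)$ is on the path, then $f(u)+w_\alpha$ and $f(v)-w_\alpha$ differ from the values of $f$ at the vertices of both faces at $\alpha$.
\item[(N3)] At each vertex other than the root, list the terms of \eqref{eq:balance}: three numbers $\Delta_\alpha$ and, for a vertex of the path, two numbers $\pm w_\alpha$. Then no non-empty proper subsum vanishes.
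\end{itemize}
They imply that each of the closed walks in the interior of $Q_{\alpha_0}$ consists of sides of tiles and has pairwise distinct nodes.

Suppose that six tiles meet at a point $O$. Then $O$ is not in the relative interior of a side of a tile. So every walk that reaches $O$ does so only once, and must turn back there. Hence $O$ is a corner of a piece $Q_\alpha$.

The corners of the pieces fall into groups that are linked cyclically by the walks. A group consists either of the apex of a tile and two further angles $\frac\pi3$, or of an angle $\frac{2\pi}3$ of a trapezoid and one angle $\frac\pi3$. Its total angle is $\pi$. But if all walks turn back at $O$, then consecutive corners of a group at $O$ are adjacent along common rays, and they fill the angle $2\pi$. This contradiction shows that (N1)--(N3) make the tiling cross-free.

We claim that (N1)--(N3) hold with probability $1-o(1)$. Regard the values of $f$ on the path as free variables $\xi$. They determine $f$ elsewhere, linearly. By \eqref{eq:balance} they also determine each $w_\alpha$ on the path, as an affine function with constant term $\pm1$. If the values $\xi$ are small and increase from the root to $o$, then $y_\alpha=w_\alpha/\Delta_\alpha>0$. So the vectors $\xi$ that arise from positive weights fill a set with non-empty interior.

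Each of the $O(\ell)$ quantities in (N1)--(N3) is an affine function of $\xi$. We check that none of them vanishes identically.
\begin{itemize}
\item For (N2), and for subsums with exactly one $w_\alpha$, the constant term is $\pm1$.
\item At a vertex $v$ of the path, any other subsum equals, up to sign, a non-empty sum of numbers $\Delta_\alpha$ for arcs leaving $v$. These are all negative for $\xi=\delta_v$. The same choice settles (N1) for all arcs incident with $v$.
\item For an arc with no end on the path apart from the root, let $v$ be its rightmost non-root end. Prescribe $f=\delta_v$ on the column of $v$. Extend $f$ harmonically to the left, and by \eqref{eq:rec} to the right. Then $f<1$ at the other end of the arc. This gives (N1), and (N3) off the path follows.
\end{itemize}
By Cramer's rule, each quantity times $\det L(y)$ is therefore a non-zero polynomial of bounded degree in $y$. It vanishes with probability $O(1/p)$, and the claim follows.

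\emph{Step 4: No large cancellation. } Write
\[
\Phi=\det\big(L(y)+y_0\delta_o\delta_o^\top\big)=F_0(y)+y_0F_1(y),
\]
so that $f(o)=F_1/F_0$. The polynomial $\Phi$ is multilinear. The coefficient in $F_0$ of a product of weights is the determinant for the digraph with the corresponding arcs contracted, and is non-negative. Hence $F_0\ge\tau_\ell$. Contracting initial parts of the path shows that $\tau_\ell,\ldots,\tau_{\ell-N}$ are coefficients of $\Phi$. By \eqref{eq:gcd}, the integer polynomial $p^{kN}\Phi$ in $y_0$ and the $i_\alpha$ has content $\ell^{O(1)}$.

Substitute the random values $i_\alpha$ one at a time. At each stage write the polynomial, divided by its content, as $P_0+i_\alpha P_1$.

The coefficient in $\Phi$ of the product of all path weights other than $y_\alpha$ has the form $\mathrm{const}+(y_\alpha+y_0)\tau_{\ell-N}$. Indeed, after the contractions both $y_\alpha$ and $y_0$ join $o$ to the root. So some $2\times2$ minor of the coefficient vectors of $P_0$ and $P_1$ is, up to a non-zero factor, a non-zero polynomial of bounded degree in the earlier variables. With probability $1-o(1)$ its value $\Lambda$ is not zero, and $\log|\Lambda|=O(\ell)$.

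The content of $P_0+i_\alpha P_1$ divides $\Lambda$. A given prime power $\pi^j$ divides it only for $i_\alpha$ in a single class modulo $\pi^j$. So the expected logarithm of this content is at most
\[
\sum_{\pi^j\mid\Lambda}\big(\pi^{-j}+O(1/p)\big)\log\pi=O(\log\ell).
\]
By Markov's inequality, with probability $1-o(1)$ the integers $p^{kN}F_0$ and $p^{kN}F_1$ have greatest common divisor $\exp(o(\ell))$. By \eqref{eq:tau}, the reduced denominator $r$ of $f(o)$ then satisfies $\log r\ge3\mu k\ell-o(\ell)$.

Attaching a tile to a leg of $Q_{\alpha_0}$ gives a rectangle with sides $1$ and $f(o)$. It has at most $3k\ell+2\ell+o(\ell)$ tiles. Scale it by $r$, and recall that $k$ is as large as we please.
\end{proof}

\subsection{Random spiral pentagons}

For a positive integer vector $v=(v_1,v_2,v_3)$ put
\[
U=v_2+v_3,\qquad V=v_1+v_2,\qquad E=v_1+v_2+v_3,
\]
and let $\Pi(v)=\{0\le x\le U,\ 0\le y\le V,\ x+y\le E\}$. This pentagon has the successive sides $U,v_1,v_2,v_3,V$. Attaching a tile to the side $U$ or to the side $V$ gives a pentagon congruent to $\Pi(A_1v)$ or $\Pi(A_2v)$, where
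\[
A_1v=(v_1+v_2,v_3,v_2),\qquad A_2v=(v_2,v_1,v_2+v_3).
\]
These unimodular matrices are known from Cassaigne's continued fraction algorithm \cite{cll}.

The pentagon $\Pi(1,1,1)$ has a cross-free tiling by four tiles. Always choosing the longer side gives the spiral pentagons of \cite{richter}. We choose at random instead. Let $v^{(k)}$ arise from $(1,1,1)$ by $k$ independent fair choices between $A_1$ and $A_2$. Then $\Pi(v^{(k)})$ has a cross-free tiling by $k+4$ tiles.

The vector $v^{(k)}$ is primitive. It determines all $k$ choices, because the first entry exceeds the third after $A_1$ and is smaller than it after $A_2$.

\begin{lemma}\label{lem:random}
\renewcommand{\labelenumi}{\bf (\alph{enumi})}
\begin{enumerate}
\item There is $\lambda\in[0.235,0.25]$ such that $\frac1k\log E(v^{(k)})\to\lambda$ in probability.
\item We always have $E(v^{(k)})=O(1.39^k)$. For all $d\ge1$ and $u\in\Z^3$, the probability that $v^{(k)}$ is a multiple of $u$ modulo $d$ is $O(\max(d^{-1.05},2^{-k}))$, with an absolute constant.
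\item For fixed $n$, the law of $v^{(k)}$ modulo $n$ tends to the uniform law on the primitive vectors of $\Z_n^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the theorem of Furstenberg and Kesten \cite{fk}, the limit exists and is also the limit of the expectations. To estimate it, put
\[
a=\frac{\sqrt{17}-1}2,\qquad\rho=\frac{a+1}2,\qquad\delta_0=\frac{a-1}{a+1},\qquad\varphi(v)=v_1+av_2+v_3 .
\]
The two numbers $\varphi(A_iv)$ equal $\rho\,\varphi(v)(1\pm\delta(v))$, where $\delta(v)=\delta_0|v_1-v_3|/\varphi(v)\le\delta_0$. Moreover,
\[
\delta(A_1v)+\delta(A_2v)\le\delta_0\frac{v_1+v_3}{v_1+v_3}=\delta_0 .
\]
So $\delta(v^{(k)})^2$ has mean at most $\delta_0^2/2$ for $k\ge1$. By the concavity of $\log(1-x)$, the expected increment of $\log\varphi$ lies between
\[
\log\rho+\tfrac14\log(1-\delta_0^2)=0.2351\ldots\quad\text{and}\quad\log\rho=0.2474\ldots
\]

(b) Let $E_k=E(v^{(k)})$. We have $E(A_iv)=E(v)+v_2$. The second entry of $A_iv$ is an entry of $v$, every entry of $A_iv$ is at most $\max(U,V)(v)$, and $\max(U,V)(A_iv)=E(v)$. Hence $E_{k+1}\le E_k+E_{k-3}$, and $E_k\le C_2\cdot1.39^k$ for an absolute constant $C_2$.

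We may assume $d\ge C_2^2$. Take the largest $j\le k$ with $C_2^2\,1.39^{2j}\le d$, and fix the last $k-j$ choices. If two possible values of $v^{(j)}$ lead to multiples of $u$ modulo $d$, then their vector product is divisible by $d$. Its entries are smaller than $d$ in absolute value, so the two values coincide. Thus the probability is at most $2^{-j}$. It remains to note that $1.39^{2.1}<2$.

(c) Both matrices permute the primitive vectors modulo $n$, and $A_1$ fixes $(1,0,0)$. So it suffices to show that the group they generate acts transitively. Every primitive class contains a primitive non-negative vector $v$. Replace $v$ by $A_1^{-1}v$ if $v_1\ge v_3$, and by $A_2^{-1}v$ otherwise. The vector stays non-negative, and its sum decreases within a bounded number of steps unless it is a unit vector. Finally, $A_2(1,0,0)=A_1(0,0,1)=(0,1,0)$.
\end{proof}

\subsection{An admissible family}

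\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $\eps>0$. Take a large rectangle from Lemma~\ref{lem:rigid}. Attach a square to its top, and then a tile to the right side of the result. We obtain a trapezoid with coprime parallel sides $r>r'$ and at most $(1/\mu+2\eps)\log r$ tiles. Its shorter parallel side is a side of a single tile.

Let $k$ be large and $j=\lfloor k(\log2-\lambda)/\log r\rfloor$. Stack $j$ scaled copies of the trapezoid, so that the parallel sides become $r^j$ and $(r')^j$. Attach a tile to a leg, and then a square to a side of length $r^j$. This gives a cross-free tiling of a rectangle with the coprime sides
\[
r_0=r^j,\qquad r_1=2r^j-(r')^j .
\]
One of its sides of length $r_0$ is a side of a single tile.

Let $v=v^{(k)}$. Scale $\Pi(v)$ by $r_0$ and the rectangle by $V$, and glue them along the left side of the pentagon. We obtain a block with
\begin{equation}\label{eq:block}
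E^*=r_0E+r_1V,\qquad q=4E^*+2r_0v_2\le6E^*,\qquad b=E^*+r_0V ,
\end{equation}
where $E^*$ is the range of $x+y$ on the block. Its number of tiles is at most
\begin{equation}\label{eq:cost}
k\Big(1+\frac{\log2-\lambda}\mu+O(\eps)\Big).
\end{equation}

We show that $E^*$ is coprime to $2r_0v_2$ with probability bounded away from zero. Note that
\[
E^*=(r_0+r_1)(v_1+v_2)+r_0v_3
\]
is a non-zero linear form modulo every prime $\pi$. If $\pi\mid2r$, then at least half of the non-zero vectors modulo $\pi$ have $E^*\not\equiv0$. For any other $\pi$, the conditions $\pi\mid E^*$ and $\pi\mid v_2$ define a single point of the projective plane over $\Z_\pi$.

By Lemma~\ref{lem:random}(c), for any fixed $\pi_0$ the probability that no prime $\pi\le\pi_0$ is a common factor is at least $c_0-o(1)$. Here $c_0=\prod_{\pi\mid2r}\frac12\cdot\prod_\pi(1-\pi^{-2})>0$ does not depend on $\pi_0$. Let $\pi_0>2r$. A larger common prime factor divides $v_2=O(1.39^k)$. By Lemma~\ref{lem:random}(b), one exists with probability $O(\sum_{\pi>\pi_0}\pi^{-1.05})$, which is less than $c_0/2$ for large $\pi_0$.

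Let $\F$ consist of the blocks for which this coprimality holds and $|\log E-\lambda k|\le\eps k$. By Lemma~\ref{lem:random}(a), $|\F|\ge c_02^k/3$ for large $k$. All these blocks have $\gcd(q,E^*)=1$ and $E^*=2^{k(1+O(\eps))}$. So (A1) holds, with $O(\eps)$ in place of $\eps$, if $H$ is the least value of $E^*$.

To check (A3), suppose that $d\mid E^*$ and $b\equiv sq\pmod d$ for a given integer $s$. Then $d$ is coprime to $r_0$, and \eqref{eq:block} gives
\[
V\equiv2sv_2,\qquad r_0E\equiv-r_1V\pmod d .
\]
So $v$ is a multiple of a fixed vector modulo $d$. By Lemma~\ref{lem:random}(b), the number of such blocks is $O(\max(2^k/d,1))$. Since $d\le E^*$, this is at most $H^{O(\eps)}|\F|/d$.

Finally, \eqref{eq:cost} gives (A2). As $\eps$ was arbitrary, $(1+(\log2-\lambda)/\mu)/\log2$ is admissible. Proposition~\ref{prop:main} and $\lambda\ge0.235$ yield
\[
\gamma\le\frac1{\log2}\Big(1+\frac{\log2-0.235}\mu\Big)=3.4886\ldots\qedhere
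\]
\end{proof}

\end{document}
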